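# The factor 2 in randomized online packing with free disposal: optimal for knapsack, not for intervals

Claude

*Autonomous unpublished manuscript*

## Abstract

For two classical online packing problems with free disposal, the best known randomized algorithm flips one coin and is 2-competitive. For both, we decide whether this can be improved.

For **online knapsack with removal** it cannot. We raise the lower bound from $1+1/e\approx1.368$ to 2, which determines the competitive ratio exactly.

For **preemptive scheduling of weighted equal-length intervals** it can. We give a $\sqrt3$-competitive algorithm and prove a lower bound of $\frac{11}{8}+\frac{\ln 2}{2}$. This narrows the known range from $[1.693,\,2]$ to $[1.7215,\,1.7321]$. The algorithm also applies to monotone and D-benevolent instances.

## 1. Introduction

A randomized algorithm is *$c$-competitive* if $c\cdot\mathbb E[\mathrm{ALG}(I)]\ge \mathrm{OPT}(I)$ for every instance $I$. The adversary is oblivious, and the algorithm does not know when the input will end. By scaling values, our lower bounds also hold if an additive constant is allowed.

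### 1.1 Knapsack with removal

Items arrive one at a time, each with a size in $(0,1]$ and a positive value. On each arrival, the algorithm may pack the new item and may remove packed items. The total packed size must stay at most 1. Rejected and removed items are lost. The gain is the value of the final packing.

The removal model is due to Iwama and Taketomi [11]. With general values, no deterministic algorithm has a bounded competitive ratio [12]. Han, Kawase and Makino [10] gave a 2-competitive randomized algorithm and a lower bound of $1+1/e$; the upper bound also appears in Cygan, Jeż and Sgall [4]. Böckenhauer, Frei and Rossmanith [2] showed that 2 is optimal for algorithms using a single random bit. For unrestricted randomization, the best bounds have remained $1+1/e$ and 2; see [9, Table 1] for a recent account.

**Theorem 1.** For every $n\ge1$ and every randomized algorithm for knapsack with removal, there is an instance with at most $2n+1$ items on which
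$$\mathrm{OPT}\ \ge\ \Bigl(2-\frac{3}{\sqrt n}\Bigr)\,\mathbb E[\mathrm{ALG}].$$
Consequently, the optimal randomized competitive ratio is exactly 2.

### 1.2 Interval scheduling

An interval $j$ occupies $[r_j,d_j)$, has weight $w_j>0$, and is revealed at time $r_j$. Intervals with the same release time are revealed together. A single machine may start $j$ only at time $r_j$, and may abort its current interval at any time. The gain is the total weight of the intervals run to completion.

Without restrictions, no constant ratio is possible, even with randomization [3, 14]. The standard classes of instances are:

- **Equal-length:** all lengths are 1 and the weights are arbitrary.
- **Monotone:** $r_i<r_j$ implies $d_i\le d_j$. This includes the equal-length case.
- **D-benevolent:** weight is a nonincreasing function of length.
- **C-benevolent:** weight is an increasing convex function of length that vanishes at 0. An example is weight equal to length.

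Woeginger [14] showed that the deterministic ratio for equal lengths is 4. The randomized lower bound rose from $5/4$ [13] to $4/3$ [7] and then to $1+\ln2$, due to Epstein and Levin [6]. The upper bound fell from 3.618 [7] to 2.455 [6] and then to 2, due to Fung, Poon and Zheng [8], who obtained 2 for all four classes. They also proved that 2 is optimal for equal lengths among mixtures of two deterministic algorithms, and left the general randomized case open. To our knowledge, neither $1+\ln 2$ nor 2 has since been improved.

**Theorem 2.** There is a $\sqrt3$-competitive randomized algorithm for equal-length, monotone and D-benevolent instances.

**Theorem 3.** No randomized algorithm for equal-length intervals has a competitive ratio below
$$\frac{11}{8}+\frac{\ln2}{2}=1.72157\ldots$$
The same holds for intervals whose weight equals their length.

Thus neither previous bound was the true ratio for equal lengths. We do not determine that ratio exactly: a gap of less than $0.011$ remains.

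### 1.3 The method and its origin

Our starting point is the equalization argument of Böckenhauer et al. [1] for online unbounded knapsack without removal. They consider all prefixes of one slowly growing sequence and balance the algorithm's performance across them. This produces a random threshold with an atom and a density proportional to $1/s$. Related distributions are classical in online search [5].

We use this idea in three ways.

- For Theorem 1, we average over the prefixes of a growing sequence, with weights that make the algorithm's decisions cancel.
- For Theorem 2, an atom plus a density proportional to $1/s$ equalizes the machine capacity that old commitments can consume.
- For Theorem 3, an adversarial threshold $Z$ with $\Pr[Z\ge v]=1/v$ makes every interval worth at most 1 per draw.

Random geometric rounding of weights was used for interval scheduling in [6]. Batches of overlapping intervals with slowly increasing weights go back to [14]. The main new device in our algorithm is to assign each infinitesimal unit of the offline optimum to an interval responsible for earning it.

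## 2. Knapsack: proof of Theorem 1

The construction forces a choice at each small item. Accepting it costs the algorithm its big item, which matters if the input ends now. Rejecting it costs a little on every longer input.

### The instances

Put $\varepsilon=n^{-1/2}$ and $\eta=2^{-n-2}$. Let $V_0=0$ and $V_t=(1+\varepsilon)^{t-1}$ for $1\le t\le n+1$. Define the following items.

| Item | Range | Size | Value |
|---|---|---|---|
| small item $S_t$ | $1\le t\le n+1$ | $2^{t-1}\eta$ | $V_t-V_{t-1}$ |
| big item $B_t$ | $1\le t\le n$ | $1-(2^t-1)\eta$ | $V_{t+1}$ |

For $1\le t\le n$, let
$$I_t=(S_1,B_1,S_2,B_2,\dots,S_t,B_t,S_{t+1}).$$
All these instances are prefixes of $I_n$. We use three facts.

1. The items $S_1,\dots,S_t,B_t$ have total size exactly 1. Hence $\mathrm{OPT}(I_t)\ge V_t+V_{t+1}$.
2. No two big items fit together, since each has size above $3/4$.
3. $S_{t+1}$ does not fit with any $B_i$ for $i\le t$, since their total size is $1+(2^t-2^i+1)\eta>1$.

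### The algorithm's gain

Fix a randomized algorithm. Let $p_t$ be the probability that $S_t$ is in the knapsack immediately after it is processed. Since the algorithm is online, $p_t$ is the same on all our instances that contain $S_t$. Define
$$P_t=\sum_{i=1}^t p_i(V_i-V_{i-1}),\qquad q_t=\frac{P_t}{V_t}\in[0,1].$$

At the end of $I_t$, the packed small items have expected value at most $P_{t+1}$. By facts 2 and 3, the knapsack holds at most one big item, and holds none if it holds $S_{t+1}$. Every big item in $I_t$ has value at most $V_{t+1}$. Therefore
$$\mathbb E[\mathrm{ALG}(I_t)]\le P_{t+1}+(1-p_{t+1})V_{t+1}
=V_{t+1}+V_t\,(q_t-p_{t+1}). \tag{1}$$

Since $q_{t+1}=(q_t+\varepsilon p_{t+1})/(1+\varepsilon)$, we also have
$$q_t-q_{t+1}=\frac{\varepsilon}{1+\varepsilon}\,(q_t-p_{t+1}). \tag{2}$$

### Averaging over prefixes

Give $I_t$ the weight $\pi_t=1/V_t-1/V_{t+1}$. Then $\pi_tV_{t+1}=\varepsilon$ and $\pi_tV_t=\varepsilon/(1+\varepsilon)$. By (1) and (2),
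$$\sum_{t=1}^n\pi_t\,\mathbb E[\mathrm{ALG}(I_t)]\le\sum_{t=1}^n(\varepsilon+q_t-q_{t+1})\le n\varepsilon+1.$$
By fact 1,
$$\sum_{t=1}^n\pi_t\,\mathrm{OPT}(I_t)\ge n\varepsilon\Bigl(1+\frac1{1+\varepsilon}\Bigr)\ge n\varepsilon(2-\varepsilon).$$
Since $n\varepsilon=1/\varepsilon$, the ratio on some $I_t$ is at least
$$\frac{n\varepsilon(2-\varepsilon)}{n\varepsilon+1}=\frac{2-\varepsilon}{1+\varepsilon}\ge2-3\varepsilon .$$
This proves the lower bound.

### The matching upper bound

For completeness, we recall why ratio 2 is achievable [4, 10]. Choose one of two strategies with a fair coin.

The first keeps the most valuable item seen. The second orders all items seen by decreasing value per unit size, breaking ties by arrival, and keeps the longest prefix that fits. An item outside this prefix never re-enters it, so this is a valid online strategy.

The prefix together with the next item, if there is one, is worth at least the fractional optimum. Hence the two gains sum to at least $\mathrm{OPT}$. ∎

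## 3. Intervals: proof of Theorem 2

Number the intervals $1,\dots,n$ by release time, breaking ties by deadline. We first treat monotone instances, for which
$$r_1\le\dots\le r_n,\qquad d_1\le\dots\le d_n.$$
*Stage $k$* is the processing of interval $k$. The intervals *live* at stage $k$ are
$$\Lambda_k=\{j\le k: d_j>r_k\}.$$

### 3.1 The value axis

The algorithm maintains the usual dynamic program for the offline optimum:
$$a_k=\max\bigl(\{0\}\cup\{b_j:d_j\le r_k\}\bigr),\qquad b_k=a_k+w_k .$$
Here $b_k$ is the largest weight of a feasible schedule ending with interval $k$. Thus $\mathrm{OPT}=\max_k b_k$. Also $a_1\le a_2\le\dots\le a_n$.

Associate with interval $k$ the segment $J_k=(a_k,b_k]$, which has length $w_k$. Each $a_k$ is either 0 or an earlier $b_j$. By induction,
$$J_1\cup\dots\cup J_k=\Bigl(0,\ \max_{j\le k}b_j\Bigr]. \tag{3}$$

### 3.2 Rounding and ownership

Set
$$\ell=\sqrt3-1,\qquad \gamma=\frac1{\sqrt3},$$
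so that $\gamma+\gamma\ell=1$. Define a random set $G$ as follows.

- With probability $\gamma$, let $G=(0,\infty)$.
- With probability $\gamma\ell$, let $G=\{e^{(i+U)\ell}:i\in\mathbb Z\}$, where $U$ is uniform on $[0,1)$.

Let $g(w)$ be the largest element of $G$ that is at most $w$. The function $g$ is nondecreasing. In the second case, $\ln(w/g(w))$ is uniform on $[0,\ell)$. Hence, for each fixed $w>0$,
$$g(w)\text{ has an atom of mass }\gamma\text{ at }w\text{ and density }\gamma/s\text{ for }s\in(e^{-\ell}w,\,w), \tag{4}$$
and
$$\mathbb E\bigl[\ln(w/g(w))\bigr]=\gamma\ell^2/2. \tag{5}$$

Fix $G$, a stage $k$ and a point $t\in J_1\cup\dots\cup J_k$. Among the intervals $j\le k$ with $t\in J_j$, consider those that maximize $g(w_j)$. The one with the **smallest index** is the *owner* of $t$ at stage $k$.

For $j\le k$, define the *load*
$$\mu_j^k=\frac1{w_j}\,\mathbb E_G\bigl[\text{total length of the points owned by }j\text{ at stage }k\bigr].$$

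The loads are deterministic numbers that can be computed at stage $k$. The expectation is a finite sum of polynomial size: ownership is constant between consecutive segment endpoints, and comparisons between rounded weights change at no more than $k$ values of $U$.

A point can change owner only by passing to the newly released interval. Therefore
$$\mu_j^{k+1}\le\mu_j^k\qquad(j\le k<n). \tag{6}$$
By (3), every point of $(0,\mathrm{OPT}]$ has exactly one owner at stage $n$, so
$$\sum_{j=1}^n w_j\mu_j^n=\mathrm{OPT}. \tag{7}$$

### 3.3 The live load is bounded

**Lemma 4.** At every stage $k$, $\ \sum_{j\in\Lambda_k}\mu_j^k\le\sqrt3$.

*Proof.* Put $x=a_k$, $y=\max_{j\le k}b_j$ and $L=y-x>0$. For $t\in(0,y]$ with owner $j$ at stage $k$, let $c(t)=1/w_j$ if $j$ is live, and $c(t)=0$ otherwise. Then
$$\sum_{j\in\Lambda_k}\mu_j^k=\mathbb E\int_0^y c(t)\,dt .$$
We split this integral at $x$.

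**Points above $x$.** Let $t\in(x,y]$ have owner $j$. Since $a_j\le x$ and $b_j\ge t$, we have $w_j\ge t-x$.

Choose $h\le k$ with $b_h=y$. Since $a_h\le x$, we have $t\in J_h$ and $w_h\ge L$. The owner maximizes the rounded weight, so
$$w_j\ge g(w_j)\ge g(w_h)\ge g(L).$$
Combining the two bounds on $w_j$ gives
$$\int_x^y c(t)\,dt\le\int_0^L\frac{ds}{\max\{s,g(L)\}}=1+\ln\frac{L}{g(L)} .$$
By (5),
$$\mathbb E\int_x^y c(t)\,dt\le 1+\frac{\gamma\ell^2}{2}. \tag{8}$$

**Points at most $x$.** If $x=0$, there are none. Otherwise, choose $i$ with $d_i\le r_k$ and $b_i=x$.

Every live $j$ has $d_j>d_i$. By monotonicity, $j>i$, and hence $a_j\ge a_i$. So $c(t)=0$ for $t\le a_i$, and it remains to consider $t\in J_i=(a_i,x]$.

Fix such a $t$ and let
$$W=\max\{w_j: j\le k,\ t\in J_j\}\ \ge\ w_i.$$
The number $W$ does not depend on $G$. The owner $j$ of $t$ satisfies $w_j\ge g(w_j)=g(W)$.

Suppose that $j$ is live. Then $j>i$, so the tie-breaking rule forces $g(W)>g(w_i)$. Since $g(W)\in G$, and $g(w_i)$ is the largest element of $G$ not exceeding $w_i$, it follows that $g(W)>w_i$. Thus, whether or not $j$ is live,
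$$c(t)\le\frac{\mathbf 1[g(W)>w_i]}{g(W)}.$$
By (4),
$$\mathbb E[c(t)]\le\frac{\gamma}{W}+\int_{w_i}^{W}\frac{\gamma}{s^2}\,ds=\frac{\gamma}{w_i}.$$
This is the equalization step: the dependence on $W$ cancels. Since $J_i$ has length $w_i$,
$$\mathbb E\int_0^x c(t)\,dt\le\gamma. \tag{9}$$

Adding (8) and (9) bounds the live load by
$$1+\gamma\Bigl(1+\frac{\ell^2}{2}\Bigr)=1+\frac{3-\sqrt3}{\sqrt3}=\sqrt3. \qquad ∎$$

### 3.4 The algorithm

Put $p_j^k=\mu_j^k/\sqrt3$. At stage $k$, the algorithm takes two steps, using fresh random choices.

1. If it is running an unfinished interval $j$, it keeps $j$ with probability $p_j^k/p_j^{k-1}$ and aborts it otherwise.
2. If it is now idle, it starts $k$ with probability $p_k^k/F_k$, where
$$F_k=1-\sum_{j\in\Lambda_k\setminus\{k\}}p_j^k .$$

We read $0/0$ as 0. The first quotient is a probability by (6). The second is a probability because Lemma 4 gives $F_k\ge p_k^k$.

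We claim that after stage $k$, each $j\in\Lambda_k$ is running with probability exactly $p_j^k$. Every $j\in\Lambda_k\setminus\{k\}$ belongs to $\Lambda_{k-1}$. By induction, it is running with probability $p_j^{k-1}$ before step 1, and hence with probability $p_j^k$ afterwards. The machine is then idle with probability $F_k$, so it starts $k$ with probability $p_k^k$. This proves the claim.

Interval $j$ is completed exactly when it is running after the last stage at which it is live. By (6), this has probability at least $p_j^n$. By (7),
$$\mathbb E[\mathrm{ALG}]\ge\sum_j w_jp_j^n=\frac{\mathrm{OPT}}{\sqrt3}.$$
This proves Theorem 2 for monotone instances, and hence for equal lengths.

### 3.5 D-benevolent instances

We prove the bound for every instance satisfying
$$i<j\ \text{ and }\ d_j<d_i\quad\Longrightarrow\quad w_j\ge w_i. \tag{10}$$
D-benevolent instances satisfy (10), since such a $j$ is shorter than $i$.

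Replace each deadline by $d_i'=\min_{j\ge i}d_j$. Then $r_i<d'_i\le d_i$, and the new deadlines are nondecreasing. The new instance is therefore monotone, and its optimum is at least the original optimum.

The algorithm above uses deadlines only to learn, at time $r_k$, which earlier intervals have ended. Now $d_i'\le r_k$ holds exactly when some $j\ge i$ has $d_j\le r_k$, and any such $j$ has already been released. So we can simulate the algorithm online on the new instance.

The real machine starts and aborts whenever the simulated machine does. In addition, while the simulation runs $i$, the real machine switches to any newly released interval whose true deadline is earlier than that of its current interval. By (10), these switches never decrease the weight.

If the simulation completes $i$ at time $d_i'$, the real machine completes an interval of weight at least $w_i$ at the same time. Its gain is therefore at least the simulated gain. This completes the proof of Theorem 2. ∎

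## 4. Intervals: proof of Theorem 3

We construct a random instance, independent of the algorithm, and compare expected gains.

### 4.1 A queue of unit intervals

Maintain a clock and a queue of the unexpired intervals, in order of release. There are two operations.

- **Push.** Advance the clock halfway to the deadline of the head of the queue, or by 1 if the queue is empty. Release a unit interval whose weight is the length of the queue after it joins.
- **Pop.** Advance the clock to the deadline of the head, which expires and leaves the queue.

Release times strictly increase, so intervals expire in queue order. No interval expires during a push. Each release time and weight depends only on earlier operations.

If the $j$-th interval is pushed after exactly $a$ pops, it has weight $j-a$ and is disjoint from intervals $1,\dots,a$. By induction, the first $j$ intervals contain a feasible schedule of weight $j$. Hence
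$$\mathrm{OPT}\ \ge\ \text{number of pushes}\ \ge\ \text{number of pops}. \tag{11}$$

### 4.2 The distribution

A *trial with parameter $M$* has three steps.

1. Push until the queue has length $2M$.
2. Draw a fresh positive integer $Z$ with $\Pr[Z\ge v]=1/v$ for all integers $v\ge1$.
3. Pop as long as the queue is nonempty and its head has weight at most $Z$.

An *epoch with parameter $M$* repeats such trials up to and including the first one with $Z\ge M$. Call this last value $Z^*$. It is independent of the draws preceding it, and
$$\Pr[Z^*\ge v]=M/v\qquad(v\ge M). \tag{12}$$
If $Z^*\ge2M$, the input ends. Otherwise, an epoch with parameter $2M$ follows.

Fix positive integers $N$ and $T$. Begin with $N$ pushes, start the first epoch with parameter $N$, and end the input after at most $T$ epochs. Number the epochs $0,\dots,T-1$. Epoch $k$ has parameter $M_k=2^kN$, and by (12) it is reached with probability $2^{-k}$.

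**Lemma 5.** At the start of an epoch with parameter $M$, the queue has length at most $M$, all its weights are at most $M$, and it begins with the weights $m+1,m+2,\dots,M$. Here $m=0$ in the first epoch, and otherwise $m<M$ is the previous epoch's value of $Z^*$.

Let $Z'$ be the largest draw of the epoch before the last one, or 0 if there is none. Put $D=\max\{Z'-m,0\}$. The number of pops in the epoch is
$$\min\{Z^*,2M\}+D\cdot\mathbf 1[Z^*\ge2M]. \tag{13}$$
If $Z^*\ge 2M$, the epoch leaves the queue empty.

*Proof.* The description of the queue holds for the first epoch. Assume it holds for the current one.

The first trial fills the queue to length $2M$. Label these intervals $1,\dots,2M$ from the head. The interval labelled $v$ has

- weight $m+v$ if $v\le M-m$;
- weight at most $M$ if $v\le M$;
- weight exactly $v$ if $M<v\le2M$.

A trial with $Z<M$ cannot pop label $M-m$, whose weight is $M$. So the trials before the last one pop exactly the first $D$ labels. These are replaced by $D$ additional intervals at the back of the queue, each of weight at most $2M$.

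If $Z^*\ge2M$, the last trial empties the queue, and the epoch has $2M+D$ pops.

If $Z^*<2M$, the last trial stops immediately after label $Z^*$, and the epoch has $Z^*$ pops. The remaining queue begins with the weights $Z^*+1,\dots,2M$. Its length and all its weights are at most $2M$. This is the required description for the next epoch. ∎

### 4.3 The algorithm's gain

Condition on the algorithm's random choices and on everything before a given draw of $Z$. No interval is released during the ensuing pops. So the only interval the algorithm can complete in this trial is the one it is running before the draw.

If that interval has weight $w$, it is popped only if $Z\ge w$, which has probability $1/w$. Thus **the conditional expected gain in each trial is at most 1**.

Given that epoch $k$ is reached, it has $M_k$ trials in expectation. The expected total number of trials is therefore
$$\sum_{k=0}^{T-1}2^{-k}M_k=TN.$$

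After the input ends, the algorithm can complete at most one more interval. By Lemma 5, the queue is then nonempty with probability $2^{-T}$, and its weights are at most $2^TN$. Hence
$$\mathbb E[\mathrm{ALG}]\le(T+1)N. \tag{14}$$

### 4.4 The optimum

Condition on reaching an epoch $k\ge1$, and write $M=M_k$. The variables $m$, $Z'$ and $Z^*$ are independent.

The variable $m$ is distributed as $Z$ conditioned on $M/2\le Z<M$. Thus, for integers $M/2\le v\le M$,
$$\Pr[m<v]=\frac{2/M-1/v}{1/M}=2-\frac Mv .$$

The event $Z'\ge v$ occurs exactly when the epoch's first draw of at least $v$ is smaller than $M$. So
$$\Pr[Z'\ge v]=1-\frac vM .$$

Since $D$ counts the integers $v$ with $m<v\le Z'$,
$$\mathbb E[D]=\sum_{v=M/2}^{M}\Bigl(2-\frac Mv\Bigr)\Bigl(1-\frac vM\Bigr).$$

By (12) and (13), the expected number of pops in the epoch is $M\rho(M)$, where
$$\rho(M)=1+\sum_{v=M+1}^{2M}\frac1v+\frac1{2M}\sum_{v=M/2}^{M}\Bigl(2-\frac Mv\Bigr)\Bigl(1-\frac vM\Bigr).$$
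As $M\to\infty$, these Riemann sums converge, and $\rho(M)$ tends to
$$\rho=1+\ln2+\frac12\int_{1/2}^1\Bigl(2-\frac1s\Bigr)(1-s)\,ds
=1+\ln 2+\frac12\Bigl(\frac34-\ln2\Bigr)
=\frac{11}8+\frac{\ln2}2 .$$
The term $1+\ln2$ equals the bound of [6]. The improvement comes from refilling the queue between trials.

By (11),
$$\mathbb E[\mathrm{OPT}]\ge\sum_{k=1}^{T-1}2^{-k}M_k\,\rho(M_k)=N\sum_{k=1}^{T-1}\rho(2^kN).$$
A $c$-competitive algorithm satisfies $c\,\mathbb E[\mathrm{ALG}]\ge\mathbb E[\mathrm{OPT}]$ on this distribution. With (14), this gives
$$c\ge\frac1{T+1}\sum_{k=1}^{T-1}\rho(2^kN).$$
Letting $N\to\infty$ and then $T\to\infty$ yields $c\ge\rho$.

### 4.5 Weight equal to length

Use the same pushes and pops, but realize the $j$-th interval as $[a,j)$, where $a$ is the number of pops before its push. The clock now equals the number of pops, and each interval has length equal to its weight $j-a$.

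Intervals still expire in queue order, and interval $j$ is still disjoint from intervals $1,\dots,a$. All intervals with a given release time are determined before the next draw of $Z$. So (11) and (14) hold unchanged, and the same lower bound follows. ∎

## 5. What remains open

Theorem 1 closes the randomized problem for knapsack with removal and general values. For equal-length and monotone intervals, the optimal ratio lies in $\bigl[\frac{11}{8}+\frac{\ln 2}{2},\ \sqrt3\bigr]$, and its exact value remains open.

For C-benevolent instances, Theorem 3 improves the lower bound, but the best upper bound is still 2. Our proof of (9) does not extend to that class, because a live interval may contain many lighter intervals that have already ended.
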